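# A force-extension formula for the Worm-Like Chain Model, proved good to 0.002% at all forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit force-extension formula is given for the long worm-like chain. It is an odd rational function of the extension with nine fitted constants, and it is asymptotically exact at weak and strong force. Its relative error is proved to be below 0.002% at every extension. The corresponding figure is 1.5% for Flyvbjerg's formula (cond-mat/0103417) and 0.05% for the best formula recently found by symbolic regression. The proof combines the Lee-Yang theorem with a sampling formula. This reduces the bound to a strong-force estimate and thirty values of continued fractions, which can be checked with a calculator.

### Introduction.

Stretching experiments on DNA and other semiflexible polymers are routinely fitted with the worm-like chain (WLC) model [1,2]. Its force-extension relation has no known closed form, so interpolation formulas are used. As far as we know, their accuracy has always been judged by comparison with numerical solutions at selected points. Here we give a formula that is more accurate than those we have found in the literature, and we prove an error bound that holds at all forces.

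### The WLC model.

Consider an inextensible chain of length $L_0$ and persistence length $L_{\rm p}$, in the limit $L_0/L_{\rm p}\to\infty$. Let $r\in[0,1)$ be its relative extension under the force $F$, and put $f=L_{\rm p}F/k_{\rm B}T$. Let $-\gamma(f)$ be the lowest eigenvalue of

$$H(f)=-\tfrac12\nabla^2-f\cos\theta$$

on the unit sphere. Then $r=\gamma'(f)$ [2]. The function $\gamma$ is even and strictly convex, and the inverse of $\gamma'$ is the exact relation $f_{\rm exact}(r)$.

Expansion in Legendre polynomials gives the familiar continued fraction

$$\gamma=\frac{f^2}{3D_1},\qquad D_l=\frac{l(l+1)}2+\gamma-\frac{B_{l+1}f^2}{D_{l+1}},\qquad B_l=\frac{l^2}{4l^2-1}.\tag{1}$$

For $f>0$ the ground state has positive Legendre coefficients, so $\gamma$ is the root at which all $D_l$ are positive.

### Earlier interpolation formulas.

The formula of Marko and Siggia [1,2] errs by up to 17%. Flyvbjerg [3] observed that isotropy makes the force an odd function of $r$. He built his formulas on the term

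$$f_0=\frac{r}{(1-r^2)^2}$$

and reached 1.5%. Other simple formulas reach 1.9% [4] and 0.9% [5]; see also [6,7]. Kunjir et al. [8] recently reached 0.05% on tabulated values by symbolic regression.

The seventh-order correction of Bouchiat et al. [9] is quoted as good to 0.01% in the range used for fits. That figure is not uniform [3]: the formula contains a spurious $r^2$ term and is 0.3% too high at $r=0.05$.

We keep Flyvbjerg's symmetry requirement and his leading term, but add a rational correction to the free energy. Rational approximants to $\gamma(f)$ itself were studied, for the Stark effect of a rotor, in [10].

### A new interpolation formula.

With $s=r^2$, define

$$R(s)=\frac{0.02384627-0.08571757s+0.12363897s^2-0.07361083s^3+0.01349665s^4}{(s^2-1.0242s+0.3975)(s^2-0.9406s+0.7110)}$$

and the free energy

$$\tilde W=\frac{s}{2(1-s)}+sG,\qquad G=\frac14-\frac{11s}{64}+\frac{3s^2}{64}+s(1-s)^2R.\tag{2}$$

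The new formula is $\tilde f=d\tilde W/dr$, that is,

$$\boxed{\ \tilde f(r)=\frac r{(1-s)^2}+rh,\qquad h=\frac12-\frac{11s}{16}+\frac{9s^2}{32}+2\frac d{ds}\big[s^2(1-s)^2R\big].\ }\tag{3}$$

Our result is that

$$\boxed{\ \left|\frac{\tilde f(r)}{f_{\rm exact}(r)}-1\right|<2\times10^{-5}\quad\text{for all }0<r<1.\ }\tag{4}$$

The constants in $R$ come from rational interpolation of values of Eq. (1). Their origin plays no role in the proof, which treats them as exact decimals.

At weak force $\tilde f\sim 3r/2$. At strong force $\tilde f=1/[4(1-r)^2]+1/32+O(1-r)$, in agreement with Moroz and Nelson [11]. The 1.5% formula of [3] has $-1/32$ at this place, because $f_0$ itself contributes $-1/16$.

We need some elementary bounds. The poles of $R$ are

$$p_1=0.5121+0.36777i,\qquad p_2=0.4703+0.69987i$$

and their conjugates. Modulo the two quadratics, the numerator equals $0.001173-0.003532s$ and $-0.016500+0.010968s$, respectively. The residues therefore have moduli below $0.0055$ and $0.0274$.

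For $0\le s\le1$, partial fractions give $|R|<0.122$, $|R'|<0.195$ and $|R''|<0.77$. Hence

$$0.1<G<0.27,\qquad 0<h<0.6,\qquad -1.5<h'<1.\tag{5}$$

The formula's counterpart of $\gamma$ is $\tilde\gamma=r\tilde f-\tilde W$. We compare

$$t=\frac{\gamma(\tilde f)}{\tilde f}\qquad\text{with}\qquad\tilde t=\frac{\tilde\gamma}{\tilde f}=r-r(1-s)m,\qquad m=\frac{\frac12+(1-s)G}{1+(1-s)^2h}.\tag{6}$$

Both lie in $(0,1)$ for $0<r<1$. As a measure of the error we use

$$\delta=\ln\frac{\Theta(t)}{\Theta(\tilde t)},\qquad\Theta(t)=\frac t{1-t^2}.$$

It is even in $r$ and vanishes at $r=0$. We also write $\tau(t)=\Theta/\Theta'=t(1-t^2)/(1+t^2)$, so that $\delta=(\gamma-\tilde\gamma)/(\tilde f\tau)$ to first order.

The proof shows that $\delta$ has bounded imaginary part in a complex strip and is small on a grid of real points. A sampling formula then makes $\delta$ and its derivative small everywhere on the real axis.

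### The exact relation at complex force.

Let $\Omega$ be the complex plane cut along the imaginary axis where $|f|\ge0.8$. We claim that $\gamma$ is analytic in $\Omega$, and that

$$\operatorname{Im}\frac{\gamma(f)}f>0\qquad\text{for }f\in\Omega,\ \operatorname{Im}f>0.\tag{7}$$

The Lee-Yang theorem for the classical Heisenberg ferromagnet states that its partition function in a uniform field $f$ has no zeros with $\operatorname{Re}f\neq0$ [12, Proposition 6]. A discretized WLC is such a ferromagnet. Its normalized partition function converges, locally uniformly in $f$, to $Z_L=\langle1,e^{-LH(f)}1\rangle$.

By Hurwitz's theorem, $Z_L$ has no zeros in $\operatorname{Re}f>0$. The functions $L^{-1}\ln Z_L$ have real part at most $\operatorname{Re}f$, and they converge to $\gamma$ for $f>0$. By the theorems of Montel and Vitali, $\gamma$ is analytic in the right half-plane. Evenness gives the left half-plane.

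For $|f|\le0.8$ and $|\gamma|\le0.46$, Eq. (1) gives $|D_l|>5$ for $l\ge3$, then $|D_2|>2.5$ and $|D_1|>0.47$. Thus $|f^2/3D_1|<0.46$. By Rouché's theorem there is exactly one root $\gamma$ in this disk. It is analytic in $f$ and continues the ground state. This covers the rest of $\Omega$.

Axially symmetric eigenvalues of $H(f)$ are the zeros of an entire function of $f$ and the eigenvalue, namely the Wronskian of the solutions regular at the two poles. So $-\gamma(f)$ remains an eigenvalue throughout $\Omega$. For $f\ne0$ its normalized eigenfunction $\psi$ is not constant, and

$$\frac\gamma f=\int\cos\theta\,|\psi|^2-\frac1{2f}\int|\nabla\psi|^2 .$$

Taking imaginary parts proves Eq. (7).

### The new formula at complex extension.

Put $r=\tanh(\zeta/2)$. The strip $|\operatorname{Im}\zeta|<\pi/4$ corresponds to the lens $|r\pm i|<\sqrt2$, and the poles of $R$ lie outside it. We claim that

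$$\tilde f\in\Omega\ \text{ in the lens},\qquad \operatorname{Im}\tilde f>0\ \text{ and }\ \operatorname{Im}\tilde t>0\ \text{ in its upper half.}\tag{8}$$

We first check this on the upper boundary arc, where by symmetry we may take $\operatorname{Re}r\ge0$. With $x=2\operatorname{Im}r\in(0,0.829)$, one has on this arc

$$|s|=1-x,\qquad|1-s|=\sqrt2\,x,\qquad\operatorname{Re}r=\sqrt{1-x-x^2/4},\qquad\operatorname{Re}(1-s)^2=2x^3+\tfrac12x^4,$$

$$\operatorname{Re}f_0=\frac{\operatorname{Re}r}{4x},\qquad\operatorname{Im}f_0=\frac{4-2x-x^2}{8x^2}.$$

Write $G=\frac14+sT$ and $h=\frac12+sk$, so that $k=4T+2sT'$. The polynomial part of $T$ is $-0.06104-0.01371s-0.01350s(1-s)$, and $|s(1-s)|<0.354$ on the arc. The residues of $T$ have moduli below $0.00206$ at $p_1,\bar p_1$ and below $0.0211$ at $p_2,\bar p_2$.

On the arc $0\le\operatorname{Im}s<0.337$. The distances from $s$ to $\bar p_1$, $p_2$ and $\bar p_2$ therefore exceed $0.367$, $0.362$ and $0.699$. The point $\sqrt{p_1}=0.75584+0.24329i$ lies at least $0.0407$ outside the circle $|r+i|=\sqrt2$. Factoring $r^2-p_1$ then gives $|s-p_1|>0.063$.

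A term $A/(s-p)$ in $T$ contributes $2A/(s-p)-2Ap/(s-p)^2$ to $k$. Adding the polynomial part and the two pairs of poles, we get

$$|k|<0.34+0.76+0.53<1.7,\qquad|\tfrac14+T|<0.208+0.039+0.089<0.34 .$$

Three estimates follow.

(i) Since $x^2\sqrt{1-x}<0.287$,

$$\operatorname{Im}\tilde f>\frac{1-x}{2x^2}-1.7(1-x)^{3/2}>0 .$$

(ii) We have $\operatorname{Re}\tilde f>0$ whenever

$$\sqrt{1-\frac{x^2}{4(1-x)}}\cdot\frac{1+2x}{x(1-x)}>6.8 .$$

The first factor decreases. The second is at least $7.46$ and increases for $x>0.37$. On the intervals with end points $0,\ 0.5,\ 0.6,\ 0.7,\ 0.76,\ 0.79$, their product therefore exceeds $6.9$. For $x\ge0.79$ we have instead

$$|\tilde f|\le\sqrt{1-x}\,\Big[\frac1{2x^2}+\frac12+1.7(1-x)\Big]<0.77 .$$

So $\tilde f\in\Omega$ on the whole arc.

(iii) Equation (6) can be rewritten as

$$\tilde t=\frac{r(1+s)}2-rs(1-s)^2\,\frac{\frac14+T-\frac12(1-s)k}{1+(1-s)^2h}.$$

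The first term has imaginary part $x(1-x)(1+x/4)$. The last denominator has modulus at least

$$1-3.4x^2+4.4x^3=0.3232+0.672x+(x-0.6)^2(4.4x+1.88).$$

Using $x\sqrt{1-x}<0.385$, we see that $\operatorname{Im}\tilde t>0$ provided

$$(1+x/4)(0.323+0.672x)>0.77\,(0.34+1.21x).$$

The difference of the two sides is a quadratic with positive leading coefficient and negative discriminant, so this holds.

We now pass to the interior. There $f_0=\frac14\sinh\zeta+\frac18\sinh2\zeta$, and $\tilde f-f_0$ is bounded. Hence $|\operatorname{Re}\tilde f|\to\infty$ uniformly at the ends of the strip. The boundary of a long rectangle in the strip is therefore mapped into $\Omega$. Each cut is connected and unbounded, so by the argument principle $\tilde f$ omits both cuts.

In the upper half of the strip, $\operatorname{Im}\tilde f$ is bounded below and has nonnegative boundary values, so it is positive. In particular $\tilde f$ vanishes only at $r=0$. Thus $\tilde t$ is analytic and bounded, and the same minimum principle gives $\operatorname{Im}\tilde t>0$. This proves Eq. (8).

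The function $\Theta$ preserves the upper half-plane. By Eqs. (7) and (8), $\delta$ is therefore analytic in the strip, with $|\operatorname{Im}\delta|<\pi$. Consequently

$$\Psi(\zeta)=\tanh(\delta/4)\qquad\text{satisfies}\qquad|\Psi|<1\ \text{ for }\ |\operatorname{Im}\zeta|<\pi/4 .$$

### From sample points to all extensions.

We use a damped cardinal series, a standard device for functions analytic in a strip [13]. Let $b=\ln(8/7)$ and $\sigma=\pi/b=23.527$. For real $\zeta$, the residue theorem gives

$$\Psi(\zeta)=\sum_{j\in\mathbb Z}\Psi(jb)\,\kappa(\zeta-jb)+I(\zeta)\sin\sigma\zeta,$$

$$\kappa(u)=\frac{2\sin\sigma u}{\sigma\sinh2u},\qquad I(\zeta)=\frac1{2\pi i}\oint\frac{2\Psi(\zeta')\,d\zeta'}{\sin\sigma\zeta'\,\sinh2(\zeta'-\zeta)},$$

with the contour pushed to the edges of the strip. On those edges

$$|\sin\sigma\zeta'|\ge\sinh(\pi\sigma/4)>5.29\times10^7,\qquad|\sinh2(\zeta'-\zeta)|=\cosh[2\operatorname{Re}(\zeta'-\zeta)].$$

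Hence $|I|<1.89\times10^{-8}$ and $|I'|<(4/\pi)\,1.89\times10^{-8}$.

For the two sample points nearest $\zeta$, use $|\kappa|\le1$ and $|\kappa'|\le0.44\sigma+0.2$. For the others, use $|\kappa|\le\phi_1/\sigma$ and $|\kappa'|\le\phi_1+\phi_2$, where

$$\phi_1=\frac2{\sinh2|u|},\qquad\phi_2=\frac{4\cosh2u}{\sigma\sinh^22u}.$$

Both functions are convex in $|u|$. Their sums over the other points are therefore at most $\phi(b)+(2/b)\int_{3b/2}^\infty\phi$, which is below $31.7$ for $\phi_1$ and below $5.6$ for $\phi_2$. With $\epsilon=\sup_j|\Psi(jb)|$, we obtain on the real axis

$$|\Psi|\le3.35\,\epsilon+1.9\times10^{-8},\qquad|\Psi'|\le58.5\,\epsilon+4.7\times10^{-7}.\tag{9}$$

### The sample points.

By evenness we need only $j\ge1$. Table I gives $\delta$ at the values $s_j=\tanh^2(jb/2)$, rounded to four decimals, for $j\le30$. The rounding moves $\zeta$ by less than $8\times10^{-4}$.

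| $j$ | $s_j$ | $10^8\delta$ | $j$ | $s_j$ | $10^8\delta$ | $j$ | $s_j$ | $10^8\delta$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 0.0044 | −0.2 | 11 | 0.3916 | 0.7 | 21 | 0.7846 | 3.0 |
| 2 | 0.0176 | −2.2 | 12 | 0.4418 | −2.2 | 22 | 0.8088 | 0.1 |
| 3 | 0.0391 | −6.4 | 13 | 0.4905 | −1.1 | 23 | 0.8306 | −2.4 |
| 4 | 0.0681 | −8.2 | 14 | 0.5370 | 2.9 | 24 | 0.8501 | −4.0 |
| 5 | 0.1037 | −3.2 | 15 | 0.5810 | 2.0 | 25 | 0.8676 | −4.6 |
| 6 | 0.1447 | 4.2 | 16 | 0.6222 | −2.2 | 26 | 0.8831 | −4.6 |
| 7 | 0.1902 | 4.8 | 17 | 0.6605 | −3.1 | 27 | 0.8970 | −4.1 |
| 8 | 0.2387 | −1.4 | 18 | 0.6959 | 0.4 | 28 | 0.9092 | −3.4 |
| 9 | 0.2891 | −4.0 | 19 | 0.7283 | 4.0 | 29 | 0.9201 | −2.7 |
| 10 | 0.3404 | −0.3 | 20 | 0.7578 | 4.9 | 30 | 0.9298 | −2.1 |

*Table I. The error measure at the sample points. Each entry is accurate to within 0.5. The proof uses only that all are below 9 in modulus.*

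For $j\le23$, insert $\tilde f$ and $\tilde\gamma$ in Eq. (1). Here $f<32$, and by induction $D_{14}$ lies between $105+\gamma-f$ and $105+\gamma$. This uncertainty changes $\gamma$ by less than $10^{-9}$.

Where all $D_l$ are positive, $\gamma-f^2/3D_1$ increases with $\gamma$, with slope

$$S=1+\sum_{l\ge1}\prod_{n=1}^l\frac{B_nf^2}{D_n^2}.$$

The root thus lies within the residual's modulus of $\tilde\gamma$. Over so short an interval $S$ is constant to many digits, so one Newton step locates the root.

For example, $j=12$ gives

$$R=0.0621575,\qquad\tilde f^2=5.25776,\qquad\tilde\gamma=1.04364,\qquad D_2=3.8483,\qquad D_1=1.6793 .$$

Carrying eleven digits, one finds $\tilde f^2/3D_1-\tilde\gamma=-2.5\times10^{-8}$. With $S=1.68$ this gives $\gamma-\tilde\gamma=-1.5\times10^{-8}$ and $\delta=-2.2\times10^{-8}$.

### The sample points at strong force.

For $j\ge24$ we expand in Laguerre functions, as is customary for equations of spheroidal type, and bound the remainder. Put

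$$f=K^2,\qquad y=\tfrac12(1-\cos\theta),\qquad\gamma=K^2-K+\tfrac14+\tfrac12\mu .$$

The positive ground state $\psi$ satisfies $M\psi=\lambda\psi$ on $[0,1]$, where

$$M=-\partial_y\,y(1-y)\,\partial_y+4K^2y,\qquad\lambda=2K-\tfrac12-\mu .$$

The trial function $e^{-2Ky}$ gives $\lambda\le2K$, that is, $\mu\ge-\frac12$.

The functions $\varphi_n=e^{-2Ky}L_n(4Ky)$ obey $|\varphi_n|\le1$ [14]. The Laguerre recurrences give

$$M\varphi_n=\big[4K(n+\tfrac12)-\tfrac12(n^2+n+1)\big]\varphi_n+\beta_n\varphi_{n+2}+\beta_{n-2}\varphi_{n-2},\qquad\beta_n=\tfrac14(n+1)(n+2).$$

Since $M$ is symmetric on smooth functions, the numbers $a_n=\int_0^1\psi\varphi_n\,dy$ satisfy the corresponding three-term recurrence exactly.

Integrating the eigenvalue equation gives $4K^2\int y\psi=\lambda\int\psi$. Jensen's inequality then yields $a_0\ge e^{-1}\int\psi$, so $|a_n|\le e\,a_0$ for all $n$.

Choose an even $N$ and eliminate $a_N,\dots,a_2$ from the recurrence. The result is

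$$\Big|\mu-\frac1{4C_2}\Big|\le\frac e2\prod_{n=2,4,\dots,N}\frac{\beta_n}{C_n},\qquad C_n=4Kn-\frac{n(n+1)}2+\mu-\frac{\beta_n^2}{C_{n+2}},\tag{10}$$

where the last term is omitted for $n=N$. All $C_n$ are positive in the cases below.

For $24\le j\le30$ we have $K>6.4$. With $N=20$, Eq. (10) fixes $\mu$ to within $4\times10^{-8}$, and hence $\delta$ to within $0.4\times10^{-8}$. This completes Table I.

For $j\ge31$ we have $w=1-r<0.0314$ and $v=1-s<0.062$. In this range $0.08<h<0.11$, so

$$\tilde f-\frac1{4w^2}=rh-\frac1{4(1+r)^2}\in(0,0.05).$$

Thus $K=\tilde f^{1/2}>15.9$ and $0<K-1/(2w)<0.05w$.

Take $N=10$ in Eq. (10). Its right side is below $0.11K^{-5}$, and $0<\mu<0.0021$. Next, $C_4$ lies between $16K-10.2$ and $16K-10$, and $C_2=8K-3-c_1/K$ with $0.53<c_1<0.56$. Therefore

$$\mu=\frac1{32K}+\frac3{256K^2}+\frac{c_2}{K^3},\qquad0.0060<c_2<0.0073 .$$

It follows that

$$\gamma-\tilde\gamma=\tilde W-\frac1{4w}+\frac14+w\Big(K-\frac1{2w}\Big)^2+\frac\mu2=\tilde W-\frac1{4w}+\frac14+\frac w{32}+\frac{3w^2}{128}+c_3w^3,$$

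with $0.020<c_3<0.032$.

Polynomial division gives $R=R_0+R_1v+R_2(v)v^2$, with $R_0=0.0057495$ and $R_1=0.041314$. The numerator of $R_2$ is

$$0.018664-0.058634v+0.091829v^2-0.041314v^3,$$

and its denominator, the same as that of $R$, lies in $(0.224,0.288)$. So $0.05<R_2<0.09$. Substituting $v=2w-w^2$ in Eq. (2), we find

$$\tilde W=\frac1{4w}-\frac14-\frac w{32}-\Big(\frac3{64}-4R_0\Big)w^2-c_4w^3,\qquad0<c_4<0.03 .$$

Since $3/128-4R_0=4.4\times10^{-4}$, the last two expansions give

$$-7.5\times10^{-7}<\gamma-\tilde\gamma<10^{-6}.$$

Moreover $1-\tilde t=w+\tilde W/\tilde f>1.9w$ and $\tau(\tilde t)>0.9(1-\tilde t)$, so $\tilde f\,\tau(\tilde t)>13$. Hence $|\delta|<9\times10^{-8}$ for every $j\ge31$.

### The error in the force.

We have shown that $|\Psi|<2.25\times10^{-8}$ at, or within $8\times10^{-4}$ of, every sample point. By Eq. (9),

$$\epsilon\le2.25\times10^{-8}+8\times10^{-4}\,(58.5\,\epsilon+4.7\times10^{-7}),$$

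so $\epsilon<2.5\times10^{-8}$. Using Eq. (9) once more, we obtain for all real $\zeta$

$$|\delta|<4.2\times10^{-7},\qquad|d\delta/d\zeta|<7.8\times10^{-6}.\tag{11}$$

Fix $0<r<1$. Let $\hat r=\gamma'(\tilde f(r))$ be the exact extension at the force $\tilde f(r)$, and let $E=\tilde f'/\tilde f$. Equation (5) gives

$$\frac{0.6}{r(1-s)}\le E\le\frac{2(1+s)}{r(1-s)},\qquad0<m<0.77,\qquad2ms\le1 .$$

Then Eq. (6) yields $1-\tilde t^2\le(1-s)(1+2ms)\le2(1-s)$. Since also $\tilde t\le r$, we have

$$\tau(\tilde t)\le\frac{2r(1-s)}{1+s}.$$

Now $dt/dr=E(\hat r-t)$ and $d\tilde t/dr=E(r-\tilde t)$. Differentiating $\delta$ and solving for $\hat r$ gives the identity

$$\hat r-r=\frac{\tau(t)}E\frac{d\delta}{dr}+(t-\tilde t)+(r-\tilde t)\Big[\frac{\tau(t)}{\tau(\tilde t)}-1\Big].$$

Because $|\tau'|\le1$ on $[0,1]$, the ratio $\tau(t)/\tau(\tilde t)$ lies between $e^{-|\delta|}$ and $e^{|\delta|}$, and $|t-\tilde t|\le\tau(\tilde t)(e^{|\delta|}-1)$. With $d\zeta/dr=2/(1-s)$ and Eq. (11), we conclude that

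$$E\,|\hat r-r|\le e^{|\delta|}\Big(2\Big|\frac{d\delta}{d\zeta}\Big|+7.1\,|\delta|\Big)<1.87\times10^{-5}.\tag{12}$$

By the lower bound on $E$, the points $r$ and $\hat r$ differ by less than $10^{-4}$ in $\zeta$.

It remains to see that $\tilde f'$ is nearly constant between them. By Eq. (8), $\tilde f$ is typically real in the strip: its imaginary part has the sign of $\operatorname{Im}\zeta$. Rogosinski's theorem says that a typically real function $\sum g_nz^n$ on the unit disk has $|g_2|\le2g_1$ [15]. Applied with $z=\tanh(\zeta-\zeta_0)$ for real $\zeta_0$, it gives $|d^2\tilde f/d\zeta^2|\le4\,d\tilde f/d\zeta$ on the real axis. So $\tilde f'$ varies by less than 0.1% between $r$ and $\hat r$.

Since $f_{\rm exact}(\hat r)=\tilde f(r)$, Eq. (12) now gives

$$\left|\frac{\tilde f(\hat r)}{f_{\rm exact}(\hat r)}-1\right|\le1.001\,E\,|\hat r-r|<2\times10^{-5}.$$

As $r$ runs through $(0,1)$, so does $\hat r$. This proves Eq. (4).

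### Discussion.

The bound (4) is 750 times smaller than the maximum error of Flyvbjerg's best formula, and 25 times smaller than that reported in [8]. It is also five times smaller than the figure quoted for the formula of [9], which holds on only part of the range. The price is nine fitted constants, against six in [9]. Integrating Eq. (4) shows that $\tilde W$ gives the free energy of stretching with the same relative precision.

The bound is probably conservative, since it allows the sample values to add with the least favorable signs. We do not claim that the constants in $R$ are optimal.

The result concerns the infinitely long chain, as do the error figures quoted above. A finite chain has corrections of relative order $L_{\rm p}/L_0$ [7], which are not treated here and will usually exceed the error in Eq. (3).

The analyticity argument, the sampling inequality (9) and the enclosure (10) do not depend on the particular formula. They can be used to certify other odd interpolation formulas that have the mapping property (8).
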